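\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\beta\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\set}[2]{\{\,#1:#2\,\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Uncountable chains of idempotents]{Idempotent filters and uncountable chains of idempotents in $\beta\mathbb{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in ZFC, that the semigroup $(\beta\mathbb{N},+)$ contains an uncountable chain of idempotents.
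The longest chains known before, due to Hindman, Strauss, and Zelenyuk, were countable.
We extend idempotent filters to ultrafilters under a largeness
constraint, treating uncountably many filters at once. Convergent $\omega_1$-sequences
of ultrafilters reduce each step of the extension to a countable problem.

The main result is as follows: For each ordinal $\kappa<\omega_2$, there are distinct ultrafilters
$e_\alpha\in\beta\mathbb{N}$, for $\alpha<\kappa$, such that
$$e_\alpha+e_\beta=e_\beta+e_\alpha=e_\beta\qquad(\alpha\le\beta<\kappa).$$
The bound $\omega_2$ cannot be raised in ZFC. Under the Continuum Hypothesis, this result and a theorem of
Zelenyuk determine all order types of chains of idempotents in $\beta\mathbb{N}$.
We also determine, in ZFC, the lengths of the increasing chains in the one-sided order $\le_R$.
\end{abstract}

\maketitle

\section{Background}

This section collects the algebraic facts that we need and describes the problem.
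Proofs of the facts in the first subsection are available in Chapters 1, 2, and 4 of~\cite{HS}.

\subsection{The semigroup $\bN$ and its minimal idempotents}
Let $\N=\{1,2,\dots\}$, and let $\bN$ be the compact space of all ultrafilters on $\N$.
Its clopen sets are the sets $[A]:=\set{p\in\bN}{A\in p}$, for $A\sub\N$.
For $A\sub\N$, $n\in\N$, and $q\in\bN$, let
$$A-n:=\set{m\in\N}{n+m\in A},\qquad A^q:=\set{n\in\N}{A-n\in q}.$$
The sum of two ultrafilters is defined by letting $A\in p+q$ if and only if $A^q\in p$.
This operation is associative. The maps $p\mapsto p+q$, for $q\in\bN$, and $q\mapsto n+q$, for $n\in\N$,
are continuous. We set $0+q:=q$.

Let $S$ be a closed subsemigroup of $\bN$. It has a smallest two-sided ideal $K(S)$, which is the union of
the minimal left ideals of $S$, and also of its minimal right ideals. Every left (right) ideal contains a minimal one,
and the intersection of a minimal left ideal with a minimal right ideal is a group.
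For $u\in K(S)$, the sets $S+u$ and $u+S$ are the minimal left and right ideals containing $u$.
The idempotents in $K(S)$ are the \emph{minimal idempotents} of $S$. We use three consequences of these facts.
\begin{enumerate}
\item[(K1)] For all $u\in K(S)$ and $q\in S$, there is $p\in S$ with $p+q+u=u$.
\item[(K2)] For each idempotent $g\in S$, there is a minimal idempotent $z$ of $S$ with $g+z=z$.
\item[(K3)] For each minimal idempotent $z$ of $S$, every left ideal of $S$ contains a minimal idempotent $u$
with $u+z=z$ and $z+u=u$.
\end{enumerate}
An element $z\in S$ is a \emph{right zero} of $S$ if $p+z=z$ for all $p\in S$.
Right zeros are idempotents. If $z$ is a right zero of $S$, then so is $z+q$ for each $q\in S$.

\subsection{Chains of idempotents}

\begin{defn}
For idempotents $e$ and $f$, we write $e\le_R f$ if $f+e=e$, and $e\le f$ if $f+e=e+f=e$.
We write $e<_R f$ if $e\le_R f$ and $f\not\le_R e$.
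A \emph{chain of idempotents} is a set of idempotents that is linearly ordered by $\le$.
\end{defn}

Both relations are transitive, and $\le$ is a partial order.
Finite chains of idempotents are a standard tool in Ramsey theory, as in Gowers's theorem~\cite{Gowers}.
Hindman and Strauss~\cite{HS95} constructed infinite decreasing sequences of idempotents in $\bN$.
It was then unknown for many years whether there is one of length $\omega+1$.

\begin{thm}[Hindman--Strauss--Zelenyuk \cite{HSZ}]\label{thm:HSZ}
For each countable ordinal $\kappa$, there is a strictly $\le$-decreasing sequence of length $\kappa$
of idempotents in $\bN$.
\end{thm}

\begin{thm}[Zelenyuk \cite{Zel}]\label{thm:Zel}
There is no infinite strictly $\le$-increasing sequence of idempotents in $\bN$.
\end{thm}

Thus, every chain of idempotents in $\bN$ is a decreasing sequence indexed by an ordinal.
The existence of an uncountable one was left open in~\cite{HSZ} and, to the best of our knowledge,
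has remained open since. We prove the following result.

\begin{thm}\label{thm:main}
For each ordinal $\kappa<\omega_2$, there is a strictly $\le$-decreasing sequence of length $\kappa$
of idempotents in $\bN$.
\end{thm}

The space $\bN$ has $\fc=2^{\aleph_0}$ clopen sets, so every strictly decreasing sequence
of its closed subsets has length smaller than $\fc^+$. If $e<f$, then the closed set $\bN+e$ is a proper subset
of $\bN+f$. It follows that Theorem~\ref{thm:main} fails for $\kappa=\omega_2$ when the Continuum
Hypothesis holds.

Since principal left ideals are closed, only one of the two equations defining $\le$ is an obstacle.

\begin{lem}\label{lem:RtoH}
If $\bN$ contains a $<_R$-decreasing sequence of idempotents of length $\kappa$, then it contains a strictly
$\le$-decreasing one of the same length.
\end{lem}
\begin{proof}
Assume that $e_\beta<_R e_\alpha$ for $\alpha<\beta<\kappa$.
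The closed semigroups $D_\beta:=\set{p\in\bN}{p+e_\beta=e_\beta}$ increase with $\beta$,
and $e_\beta$ is a right zero of $D_\beta$.
We choose a $\le$-decreasing sequence of right zeros $f_\beta$ of $D_\beta$, beginning with $f_0:=e_0$.
At stage $\beta>0$, the sets $D_\beta+f_\alpha$, for $\alpha<\beta$, form a decreasing sequence of nonempty
closed subsets of $D_\beta$. Pick $q$ in their intersection, and let $f_\beta:=e_\beta+q$.
For $\alpha<\beta$, we have $f_\alpha+f_\beta=f_\beta$ since $f_\alpha\in D_\beta$, and
$f_\beta+f_\alpha=f_\beta$ since $q+f_\alpha=q$.

Suppose that $f_\beta=f_\alpha$ for some $\alpha<\beta$. Then $e_\alpha\le_R f_\alpha=f_\beta\le_R e_\beta$,
which is impossible.
\end{proof}

The right ideals $e+\bN$ need not be closed, and compactness does not provide a $\le_R$-lower bound at limit stages.
For a countable ordinal, this can be avoided by choosing the idempotents out of order.
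For $\omega_1$, we construct all of them simultaneously.

\section{Idempotent filters}

Tsaban~\cite{Tsaban} obtains large monochromatic structures by extending an idempotent filter to an idempotent
ultrafilter within a prescribed family of large sets. We consider a similar extension problem for a sequence of $\omega_1$
idempotent filters, where the largeness of the sets in each filter is measured by means of the later filters.
Related uses of idempotent filters, including the passage to ultrafilters by maximality,
appear in \cite{Papazyan, Krautzberger, DT}. It is convenient to work with the associated closed sets.

\begin{defn}
A filter $\cF$ on $\N$ is \emph{idempotent} if, for each $A\in\cF$, the set
$$A^\star:=\set{n\in\N}{A-n\in\cF}$$
belongs to $\cF$. A nonempty closed set $S\sub\bN$ is \emph{tame} if its filter
$\cF(S):=\set{A\sub\N}{S\sub[A]}$ is idempotent.
\end{defn}

By a \emph{flow} we mean a zero-dimensional compact Hausdorff space on which $(\N,+)$ acts by continuous maps.
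For a point $x$ of a flow and $p\in\bN$, let $p\cdot x$ be the limit of the points $n\cdot x$ along $p$.
The map $p\mapsto p\cdot x$ is continuous, and $(p+q)\cdot x=p\cdot(q\cdot x)$.
We say that $p$ \emph{fixes} $x$ if $p\cdot x=x$.

\begin{lem}\label{lem:tame}
\mbox{}
\begin{enumerate}
\item If $S$ is tame and $A\in\cF(S)$, then $[A^\star]+S\sub[A]$. In particular, $S$ is a semigroup.
\item A nonempty intersection of tame sets is tame.
\item For a point $x$ of a flow, the set of ultrafilters fixing $x$ is tame, unless it is empty.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $q\in S$, we have $A^\star\sub A^q$.

(2) By compactness, every set $A$ in the filter of the intersection contains a set $A_1\cap\dots\cap A_n$,
where each $A_i$ is in the filter of one of the given sets. Then $A^\star$ contains $A_1^\star\cap\dots\cap A_n^\star$,
with each star computed in the corresponding filter.

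(3) The filter of this set is generated by the sets $A_V:=\set{n}{n\cdot x\in V}$, for clopen neighborhoods $V$ of $x$.
If $n\in A_V$, then $A_V-n=A_W$ for the clopen neighborhood $W:=\set{x'}{n\cdot x'\in V}$ of $x$.
Thus, $A_V\sub A_V^\star$.
\end{proof}

\begin{defn}
An \emph{invariant algebra} is a Boolean algebra $\cB$ of subsets of $\N$ such that $B-n\in\cB$ for all
$B\in\cB$ and $n\in\N$. It is \emph{$u$-closed}, for $u\in\bN$, if $B^u\in\cB$ for all $B\in\cB$.
When $\cB$ is understood, we write $p\equiv q$ for $p\cap\cB=q\cap\cB$.
\end{defn}

\begin{lem}\label{lem:equiv}
Let $\cB$ be an invariant algebra.
\begin{enumerate}
\item If $q\equiv q'$, then $B^q=B^{q'}$ for all $B\in\cB$, and $p+q\equiv p+q'$ for all $p$.
\item If $\cB$ is $u_i$-closed and $p_i\equiv u_i$ for $i=1,\dots,n$, then
$p_1+\dots+p_n\equiv u_1+\dots+u_n$.
\item For $u\in\bN$, the set $\set{p\in\bN}{p+u\equiv u}$ is tame, unless it is empty.
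\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) follows from the definitions.

(2) If $\cB$ is $u$-closed and $p\equiv p'$, then $p+u\equiv p'+u$.
By (1), this observation, and induction on $n$,
$$p_1+\dots+p_{n-1}+p_n\equiv p_1+\dots+p_{n-1}+u_n\equiv u_1+\dots+u_{n-1}+u_n.$$

(3) The Stone space $\bN/{\equiv}$ of $\cB$ is a flow, in which $p$ sends the class of $u$ to the class
of $p+u$. Apply Lemma~\ref{lem:tame}(3).
\end{proof}

\section{Towers and an abstract extension theorem}

Let $I$ be a nonempty set of ordinals. A \emph{letter} is a pair $j=(\alpha,k)\in I\times\N$, and its
\emph{level} is $\ell(j):=\alpha$. For $\beta\in I$, a \emph{$\beta$-word} is a nonempty finite sequence of letters
of levels at most $\beta$, whose first letter has level $\beta$.
Given sets $C_j\sub\bN$ indexed by the letters and a word $\sigma=(j_1,\dots,j_n)$, let
$C_\sigma:=C_{j_1}+\dots+C_{j_n}$. For elements $u_j\in\bN$, the sum $u_\sigma$ is defined in the same way.

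\begin{defn}
A \emph{tower} on $I$ consists of sets $S_\alpha\sub\bN$, for $\alpha\in I$, and $C_j\sub\bN$, for letters $j$,
such that:
\begin{enumerate}
\item[(T1)] Each set $S_\alpha$ is tame, and $S_\alpha\sub S_\beta$ for $\alpha<\beta$.
\item[(T2)] Each set $C_j$ is a nonempty closed left ideal of $S_{\ell(j)}$.
\item[(T3)] For all $\alpha<\beta$ in $I$ and $A\in\cF(S_\alpha)$, there are an integer $w\ge0$ and a
$\beta$-word $\sigma$ such that $w+C_\sigma\sub[A]$.
\end{enumerate}
A tower $(S'_\alpha,C'_j)$ on $I$ is a \emph{subtower} of this one if $S'_\alpha\sub S_\alpha$ and
$C'_j\sub C_j$ for all $\alpha$ and $j$.
\end{defn}

For a $\beta$-word $\sigma$, the set $C_\sigma$ is a left ideal of $S_\beta$.
Condition (T3) is our largeness constraint, and loosely resembles membership in a superfilter in~\cite{Tsaban}.
It allows us to insert an idempotent between two given ones.

\begin{lem}\label{lem:interpolate}
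Consider a tower on $I$, and levels $\alpha<\gamma<\beta$ in $I$.
Let $z_\alpha$ and $z_\beta$ be minimal idempotents of $S_\alpha$ and $S_\beta$, respectively, with $z_\beta\le_R z_\alpha$.
Then there is a minimal idempotent $z_\gamma$ of $S_\gamma$ with $z_\beta\le_R z_\gamma\le_R z_\alpha$.
\end{lem}
\begin{proof}
Let $M:=S_\beta+z_\beta$, a minimal left ideal of $S_\beta$, and let $\cF:=\cF(S_\alpha)$.
For each $A\in\cF$, select an integer $w_A$ and a $\beta$-word $\sigma_A$ with $w_A+C_{\sigma_A}\sub[A]$.
Let $\cU$ be an ultrafilter on the set $\cF$ that contains $\set{A\in\cF}{A\sub A_0}$ for each $A_0\in\cF$.
Let $q$ be the limit of the elements $w_A+z_\beta$ along $\cU$.
We claim that
\begin{equation}\label{eq:common}
q\in S_\alpha+m\quad\text{for all }m\in M.
\end{equation}
Indeed, $C_{\sigma_A}+m$ is a left ideal of $S_\beta$ contained in $M$, so it equals $M$.
Pick $r_A\in C_{\sigma_A}$ with $r_A+m=z_\beta$, and let $s$ be the limit of the elements $w_A+r_A$ along $\cU$.
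Since $w_A+r_A\in[A]$ for all $A\in\cF$, we have $s\in S_\alpha$. By continuity, $s+m=q$.

By \eqref{eq:common}, there is $s\in S_\alpha$ with $q=s+z_\beta$.
By (K1), there is $p\in S_\alpha$ with $p+s+z_\alpha=z_\alpha$. Then
$$p+q=p+s+z_\alpha+z_\beta=z_\alpha+z_\beta=z_\beta.$$
Fix $v_0\in K(S_\gamma)$. As $v_0+z_\beta\in M$, there is by \eqref{eq:common} an element $s'\in S_\alpha$
with $s'+v_0+z_\beta=q$. The element $v:=z_\alpha+p+s'+v_0$ belongs to $K(S_\gamma)$, and satisfies
$z_\alpha+v=v$ and $v+z_\beta=z_\beta$.

Let $z_\gamma$ be the identity of the group $(S_\gamma+v)\cap(v+S_\gamma)$.
Since $z_\gamma\in v+S_\gamma$, we have $z_\alpha+z_\gamma=z_\gamma$. Finally,
$z_\gamma+z_\beta=z_\gamma+v+z_\beta=v+z_\beta=z_\beta$.
\end{proof}

\begin{cor}\label{cor:countable}
Consider a tower on $I$, and levels $\alpha<\beta$ such that $I\cap[\alpha,\beta]$ is countable.
Every minimal idempotent $z_\alpha$ of $S_\alpha$ is the first term of a $\le_R$-decreasing sequence
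$(z_\gamma:\gamma\in I\cap[\alpha,\beta])$, where each $z_\gamma$ is a minimal idempotent of $S_\gamma$.
\end{cor}
\begin{proof}
Choose $z_\beta$ by (K2). Enumerate the remaining levels in order type at most $\omega$, and treat them in turn.
For each of them, apply Lemma~\ref{lem:interpolate} to its two nearest neighbors among the finitely many levels
already treated.
\end{proof}

Next, we shrink a tower around elements that satisfy the required equations modulo an invariant algebra.

\begin{defn}
An \emph{approximate solution} of a tower consists of an invariant algebra $\cB$ and elements
$u_j\in C_j\cap K(S_{\ell(j)})$, one for each letter $j$, such that:
\begin{enumerate}
\item The algebra $\cB$ is $u_j$-closed for all $j$.
\item $u_i+u_j\equiv u_j$ whenever $\ell(i)\le\ell(j)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:shrink}
For each approximate solution of a tower, the sets
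\begin{align*}
S'_\alpha&:=\set{p\in S_\alpha}{p+u_j\equiv u_j\text{ for all $j$ with }\ell(j)\ge\alpha},\\
C'_j&:=\set{p\in C_j}{p\equiv u_j}
\end{align*}
form a subtower.
\end{lem}
\begin{proof}
The set $C'_i$ is closed and contains $u_i$. If $p\in C'_i$ and $\ell(j)\ge\ell(i)$, then
$p+u_j\equiv u_i+u_j\equiv u_j$. Thus, $C'_i\sub S'_{\ell(i)}$.
If, in addition, $q\in S'_{\ell(i)}$, then $q+p\in C_i$ and $q+p\equiv q+u_i\equiv u_i$. This proves (T2).
In particular, the sets $S'_\alpha$ are nonempty. They increase with $\alpha$, and are tame by
Lemmas \ref{lem:tame}(2) and~\ref{lem:equiv}(3).

It remains to prove (T3). Fix $\alpha<\beta$ in $I$ and a clopen set $U\supseteq S'_\alpha$.
Let $\cF:=\cF(S_\alpha)$; stars are computed in this filter. Let $i:=(\alpha,1)$.
The set $S'_\alpha$ is the intersection of $S_\alpha$ with the sets $[E^{u_j}]$, for $\ell(j)\ge\alpha$ and
$E\in\cB\cap u_j$. Each of these sets $E^{u_j}$ belongs to $\cB\cap u_i$.
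By compactness, there are $A_0\in\cF$ and $B\in\cB\cap u_i$ such that
$$[A_0]\cap[B]\sub U.$$

For each $A\in\cF$, select an integer $w_A$ and a $\beta$-word $\sigma_A$ with $w_A+C_{\sigma_A}\sub[A]$.
Direct $\cF$ by reverse inclusion, and let $q$ be a cluster point of the net $(w_A+u_{\sigma_A})_{A\in\cF}$.
Then $q\in S_\alpha$. Since $u_i\in K(S_\alpha)$, there is by (K1) an element $p\in S_\alpha$ with
$$p+q+u_i=u_i\in[B].$$
The filter $\cF$ is idempotent, so $A_0^\star\in p$. Thus, there is $n\in A_0^\star$ with $n+q+u_i\in[B]$.
The set $A_1:=A_0-n$ belongs to $\cF$, and so does $A_1^\star$.
Since the map $s\mapsto n+s+u_i$ is continuous, there is a set $A\sub A_1^\star$ in $\cF$ such that
$$n+w_A+u_{\sigma_A}+u_i\in[B].$$

Let $w:=n+w_A$, and let $\sigma$ be the $\beta$-word obtained by appending the letter $i$ to $\sigma_A$.
By Lemma~\ref{lem:tame}(1),
$$w+C'_\sigma\sub n+(w_A+C_{\sigma_A})+C_i\sub n+[A_1^\star]+S_\alpha\sub n+[A_1]\sub[A_0].$$
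By Lemma~\ref{lem:equiv}, every element of $w+C'_\sigma$ is equivalent to $w+u_\sigma$, which lies in $[B]$.
It follows that $w+C'_\sigma\sub[A_0]\cap[B]\sub U$.
\end{proof}

Corollary~\ref{cor:countable} treats countably many levels. The following condition takes care of all others.
Two ultrafilters \emph{agree} on a set $A\sub\N$ if $A$ belongs to both or to neither.

\begin{defn}
Let $I$ have order type $\omega_1$. A tower on $I$ is \emph{convergent} if there are elements
$t_1,t_2,\dots\in\bN$ such that:
\begin{enumerate}
\item $p+t_k=t_k$ for all $k$ and all $p\in\bigcup_{\alpha\in I}S_\alpha$.
\item For each $A\sub\N$, there is $\lambda\in I$ such that, for all $\alpha\ge\lambda$ in $I$ and all $k$,
every element of $C_{(\alpha,k)}$ agrees with $t_k$ on $A$.
\end{enumerate}
\end{defn}

Subtowers of convergent towers are convergent.

\begin{lem}\label{lem:approx}
Consider a convergent tower on $I$, an idempotent $g\in S_{\min I}$, and a set $A\sub\N$.
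There is an approximate solution such that $A\in\cB$ and $g+u_j\equiv u_j$ for all letters $j$.
\end{lem}
\begin{proof}
We construct levels $\lambda_1<\lambda_2<\cdots$ in $I$, and a $\le_R$-decreasing sequence of minimal idempotents
$z_\alpha$ of $S_\alpha$, for the levels $\alpha$ bounded by some $\lambda_n$.
Let $\lambda_1:=\min I$, and choose $z_{\lambda_1}\le_R g$ by (K2).

Assume that $z_\alpha$ has been chosen for all levels $\alpha\le\lambda_n$.
For each letter $j$ of level $\alpha\le\lambda_n$ that was not treated earlier, choose by (K3)
a minimal idempotent $u_j\in C_j$ of $S_\alpha$ with $u_j\le_R z_\alpha\le_R u_j$.
Let $\cB_n$ be the smallest invariant algebra that contains $A$, is $t_k$-closed for all $k$,
and is $u_j$-closed for all $j$ with $\ell(j)\le\lambda_n$. This algebra is countable.
Thus, there is a level $\lambda_{n+1}>\lambda_n$ such that, for all levels $\alpha\ge\lambda_{n+1}$ and all $k$,
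every element of $C_{(\alpha,k)}$ agrees with $t_k$ on all members of $\cB_n$.
Continue the sequence of idempotents $z_\alpha$ through level $\lambda_{n+1}$, using Corollary~\ref{cor:countable}.

Let $\cB:=\bigcup_n\cB_n$, an increasing union. Call a letter \emph{high} if its level exceeds all $\lambda_n$.
For each high letter $j$, pick any element $u_j\in C_j\cap K(S_{\ell(j)})$.

Let $j$ be a letter, and let $p$ be either $g$ or an element $u_i$ with $\ell(i)\le\ell(j)$.
If $j$ is not high, then $\cB$ is $u_j$-closed by construction, and $p+u_j=u_j$ by the transitivity of $\le_R$.
If $j=(\alpha,k)$ is high, then $u_j\equiv t_k$. By Lemma~\ref{lem:equiv}(1), we have
$B^{u_j}=B^{t_k}\in\cB$ for all $B\in\cB$, and
$$p+u_j\equiv p+t_k=t_k\equiv u_j.\qedhere$$
\end{proof}

\begin{thm}\label{thm:abs}
Consider a convergent tower on $I$, and an idempotent $g\in S_{\min I}$.
There are tame sets $D_\alpha\sub S_\alpha$, for $\alpha\in I$, such that:
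\begin{enumerate}
\item $g\in D_\alpha\sub D_\beta$ for $\alpha\le\beta$.
\item For each letter $j$, the set $C_j$ contains a right zero of $D_{\ell(j)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the subtowers that contain $g$ in their first semigroup.
The termwise intersection of a chain of such subtowers is again one.
Indeed, (T1) and (T2) follow from compactness and Lemma~\ref{lem:tame}(2).
A clopen set containing the intersection of the semigroups of level $\alpha$ contains one of these semigroups,
and an inclusion $w+C_\sigma\sub[A]$ persists when the sets $C_j$ shrink. This gives (T3).

By Zorn's Lemma, there is a minimal such subtower $(D_\alpha,E_j)$. It is convergent.
Let $A\sub\N$. By Lemmas \ref{lem:approx} and~\ref{lem:shrink}, it has a subtower $(D'_\alpha,E'_j)$ with
$g\in D'_{\min I}$, such that for each $j$ all elements of $E'_j$ agree on $A$. By minimality, $E'_j=E_j$.
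Since $A$ was arbitrary, each set $E_j$ is a singleton. As $E_j$ is a left ideal of $D_{\ell(j)}$,
its element is a right zero of that semigroup.
\end{proof}

\section{Independent points}

We now construct convergent towers whose levels can be told apart.
Let $X$ be the flow $\{0,1\}^{\N}$, with the action $(n\cdot x)(i):=x(n+i)$.
A point $x\in X$ is \emph{periodic} if $n\cdot x=x$ for some $n\in\N$.
For a set $\Lambda$, ultrafilters act on $X^\Lambda$ coordinatewise.
We call a tuple in $X^\Lambda$ \emph{periodic} if each of its coordinates is periodic; the periods may differ.
The periodic points form a countable dense subset of $X$. By the Hewitt--Marczewski--Pondiczery Theorem,
if $|\Lambda|\le\fc$, then $X^\Lambda$ contains a dense sequence of periodic tuples.

\begin{defn}
A tuple $y\in X^\Lambda$ is \emph{independent} over a tame set $T$ if:
\begin{enumerate}
\item Every element of $T$ fixes all periodic points.
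\item The map $p\mapsto p\cdot y$ sends $T$ onto $X^\Lambda$.
\end{enumerate}
\end{defn}

By compactness, it suffices in (2) that the image be dense. No coordinate of an independent tuple is periodic.

\begin{lem}\label{lem:exists}
If $|\Lambda|\le\fc$, then some tuple $y\in X^\Lambda$ is independent over some tame set.
\end{lem}
\begin{proof}
Let $T$ be the set of ultrafilters that fix all periodic points. It contains every nonprincipal ultrafilter
containing the set of factorials, and is tame by Lemma~\ref{lem:tame}.
Let $x_1,x_2,\dots$ be dense in $X^\Lambda$, and let $f\colon\N\to\N$ take each value infinitely often.
The intervals $(n!,n!+n]$ are disjoint, so there is $y\in X^\Lambda$ with
$$y_\gamma(n!+i)=x_{f(n),\gamma}(i)\qquad(\gamma\in\Lambda,\ 1\le i\le n).$$
A nonprincipal ultrafilter containing $\set{n!}{f(n)=k}$ sends $y$ to $x_k$.
\end{proof}

The next lemma is a version of Furstenberg's theorem that the full shift is disjoint from all
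minimal flows~\cite{Furstenberg}.

\begin{lem}\label{lem:zero}
Let $y\in X^\Lambda$ be independent over $T$, and let $z$ be a minimal idempotent of $T$.
Then the set $T[z]:=\set{p\in T}{p+z=z}$ is tame, $z$ is a right zero of $T[z]$, and $y$ is independent over $T[z]$.
\end{lem}
\begin{proof}
The set $T[z]$ contains $z$, and is tame by Lemma~\ref{lem:tame}, applied to the flow $\bN$.
For each periodic tuple $x$, the set $\set{p\in T}{p\cdot y=x}$ is a left ideal of $T$.
By (K3), it intersects $T[z]$. The periodic tuples are dense.
\end{proof}

Convergent $\omega_1$-sequences in $\bN$ go back to Balcar, Simon, and Vojt\'a\v{s}~\cite{BSV}.
The following argument, based on an irreducible map onto a product, is a variant of a known way to obtain them;
see Juh\'asz and Szentmikl\'ossy~\cite{JS}.

\begin{lem}\label{lem:support}
Let $\delta$ be an ordinal of cofinality $\omega_1$, let $T\sub\bN$ be closed, and let $h\colon T\to X^\delta$ be a
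continuous surjection. There are a closed set $Y\sub T$ with $h[Y]=X^\delta$, and ordinals $s(A)<\delta$ for $A\sub\N$,
with the following property. Whenever $p\in Y$, $\alpha<\delta$, and $x\in X^\delta$ satisfy
$x\rest\alpha=h(p)\rest\alpha$, there is $p'\in Y$ such that $h(p')=x$, and $p'$ agrees with $p$ on all sets $A$
with $s(A)\le\alpha$.
\end{lem}
\begin{proof}
By compactness and Zorn's Lemma, there is a minimal closed set $Y\sub T$ with $h[Y]=X^\delta$.
For $A\sub\N$, define an open set
$$O_A:=X^\delta\sm h\bigl[Y\sm[A]\bigr]\sub h\bigl[Y\cap[A]\bigr].$$
Then $O_{A\cap B}=O_A\cap O_B$. By minimality, $O_A$ is nonempty whenever $Y\cap[A]$ is.
If $p\in Y\cap[A]$ and $V$ is a neighborhood of $h(p)$, there is a set $B\sub A$ in $p$ with
$h[Y\cap[B]]\sub V$, and then $\emptyset\ne O_B\sub O_A\cap V$. Thus,
$$h\bigl[Y\cap[A]\bigr]=\overline{O_A}.$$

The space $X^\delta$ satisfies the countable chain condition. Each of its open sets therefore has a dense subset
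that is a countable union of basic open sets, and so its closure depends on countably many coordinates.
Since $O_A$ is the complement of $\overline{O_{\N\sm A}}$, we can choose $s(A)<\delta$ such that
both $O_A$ and $O_{\N\sm A}$ depend only on the coordinates below $s(A)$. We make this choice with $s(A)=s(\N\sm A)$.

Let $p$, $\alpha$, and $x$ be given. Let $B$ be an intersection of finitely many sets $A\in p$ with $s(A)\le\alpha$.
Then $O_B$ depends only on the coordinates below $\alpha$, and so does its closure $h[Y\cap[B]]$.
This closure contains $h(p)$, and hence $x$. By compactness, some $p'\in Y$ with $h(p')=x$ contains all such sets $B$.
\end{proof}

\begin{prop}\label{prop:levels}
Let $\delta<\omega_2$, and let $I$ be a cofinal subset of $\delta$ of order type $1$, $\omega$, or $\omega_1$.
Let $y\in X^\delta$ be independent over $T$, and let $g\in T$ be an idempotent that fixes $y_\gamma$ for all
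$\gamma\in[\min I,\delta)$. Then there are tame sets $D_\alpha\sub T$, for $\alpha\in I$, such that:
\begin{enumerate}
\item $g\in D_\alpha\sub D_\beta$ for $\alpha\le\beta$.
\item Every element of $D_\alpha$ fixes $y_\gamma$ for all $\gamma\in[\alpha,\delta)$.
\item The tuple $y\rest\alpha$ is independent over $D_\alpha$.
\item The semigroup $D_\alpha$ has a right zero.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a minimal idempotent $z\le_R g$ of $T$. By Lemma~\ref{lem:zero}, we may replace $T$ by $T[z]$,
and thus assume that $z$ is a right zero of $T$. For $\alpha\in I$, let
$$S_\alpha:=\set{p\in T}{p\cdot y_\gamma=y_\gamma\text{ for all }\gamma\in[\alpha,\delta)}.$$
These sets contain $g$, are tame, and increase with $\alpha$. The tuple $y\rest\alpha$ is independent over $S_\alpha$.

If $I$ has order type $1$ or $\omega$, use (K2) to choose, in order, minimal idempotents $z_\alpha\le_R g$ of $S_\alpha$
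that form a $\le_R$-decreasing sequence. By Lemma~\ref{lem:zero}, the sets $D_\alpha:=S_\alpha[z_\alpha]$ are as required.

Assume that $I$ has order type $\omega_1$. Apply Lemma~\ref{lem:support} to the map $h(p):=p\cdot y$ on $T$.
Let $x_1,x_2,\dots$ be a dense sequence of periodic tuples in $X^\delta$. Pick $p_k\in Y$ with $h(p_k)=x_k$, and let
$$t_k:=z+p_k.$$
Each $t_k$ is a right zero of $T$.

For $\alpha\in I$ and $k,d\in\N$, define a periodic tuple $x^{\alpha,k,d}\in X^\delta$ as follows.
Below $\alpha$, it coincides with $x_k$. At a coordinate $\gamma\ge\alpha$, it is the point of period $d$
whose first $d$ entries are those of $y_\gamma$.
Pick $p^{\alpha,k,d}\in Y$ with $h(p^{\alpha,k,d})=x^{\alpha,k,d}$ that agrees with $p_k$ on all sets $A$ with
$s(A)\le\alpha$. Let $m_{\alpha,k}\in T$ be a cluster point of the sequence
$(z+p^{\alpha,k,d})_{d\in\N}$.
As $z$ fixes periodic points, $h(z+p^{\alpha,k,d})=x^{\alpha,k,d}$. Letting $d$ tend to infinity, we see that
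$m_{\alpha,k}\in S_\alpha$, and that $h(m_{\alpha,k})$ coincides with $x_k$ below $\alpha$.
The set
$$C_{(\alpha,k)}:=S_\alpha+m_{\alpha,k}$$
is a closed left ideal of $S_\alpha$. For each $p\in C_{(\alpha,k)}$, we have
\begin{equation}\label{eq:values}
p\cdot y_\gamma=
\begin{cases}
x_{k,\gamma} & \text{if }\gamma<\alpha,\\
y_\gamma & \text{if }\gamma\ge\alpha.
\end{cases}
\end{equation}

We verify (T3). Let $\alpha<\beta$ be in $I$, and $A\in\cF(S_\alpha)$. By compactness, there are a finite set
$F\sub[\alpha,\delta)$ and clopen neighborhoods $V_\gamma$ of $y_\gamma$, for $\gamma\in F$, such that
$$\set{p\in T}{p\cdot y_\gamma\in V_\gamma\text{ for all }\gamma\in F}\sub[A].$$
Choose $k$ with $x_{k,\gamma}\in V_\gamma$ for all $\gamma\in F$. By \eqref{eq:values}, $C_{(\beta,k)}\sub[A]$.
Thus, we have a tower.

To see that it is convergent, let $A\sub\N$. Let $\alpha\in I$ be at least $\sup_n s(A-n)$, which is smaller than $\delta$.
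For all $k$ and $d$, the ultrafilters $p^{\alpha,k,d}$ and $p_k$ agree on all sets $A-n$.
Hence, so do $z+p^{\alpha,k,d}$ and $t_k$, and therefore so do $m_{\alpha,k}$ and $t_k$.
It follows that, for each $p\in S_\alpha$, the ultrafilter $p+m_{\alpha,k}$ agrees on $A$ with $p+t_k=t_k$.

Let $D_\alpha$, for $\alpha\in I$, be the sets provided by Theorem~\ref{thm:abs}. They satisfy (1), (2), and (4).
The set $D_\alpha$ intersects $C_{(\alpha,k)}$ for every $k$. By \eqref{eq:values}, the set
$D_\alpha\cdot(y\rest\alpha)$ contains all tuples $x_k\rest\alpha$, and these are dense in $X^\alpha$. This proves (3).
\end{proof}

\section{Long chains}

\subsection{Decreasing chains}
The case $I=\delta=\omega_1$ of Proposition~\ref{prop:levels} suffices for an uncountable chain.
Since that proposition preserves independence, it can be applied again between any two consecutive levels.

\begin{prop}\label{prop:induction}
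Let $\eta\le\delta<\omega_2$, let $y\in X^\delta$ be independent over $T$, and let $g\in T$ be an idempotent
that fixes $y_\gamma$ for all $\gamma\in[\eta,\delta)$.
There are idempotents $e_\alpha\in T$, for $\alpha\in[\eta,\delta)$, such that:
\begin{enumerate}
\item $e_\beta\le_R e_\alpha\le_R g$ for $\alpha\le\beta$.
\item The point $e_\alpha\cdot y_\gamma$ is periodic for $\gamma<\alpha$, and equals $y_\gamma$ for
$\gamma\in[\alpha,\delta)$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\delta$, for all $\eta$, $y$, $T$, and $g$. We may assume that $\eta<\delta$.
Since $\delta<\omega_2$, there is a set $I\sub[\eta,\delta)$, closed and cofinal in $\delta$, of order type
$1$, $\omega$, or $\omega_1$. Let $D_\beta$, for $\beta\in I$, be as in Proposition~\ref{prop:levels}.

For $\beta\in I$, take a right zero $z$ of $D_\beta$ and an element $p\in D_\beta$ such that $p\cdot(y\rest\beta)$
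is periodic, and set $e_\beta:=z+p$. This is a right zero of $D_\beta$. Thus, (1) and (2) hold for indices in $I$.

Since $I$ is closed, the remaining indices are partitioned into intervals $[\eta',\beta)$ with $\beta\in I$, of two kinds.
Either $\beta=\min I$ and $\eta'=\eta$, in which case we let $g':=g$;
or $\beta$ has an immediate predecessor $\alpha$ in $I$ and $\eta'=\alpha+1$, in which case we let $g':=e_\alpha$.
In both cases, $g'$ is an idempotent of $D_\beta$ that fixes $y_\gamma$ for all $\gamma\in[\eta',\beta)$.
Apply the inductive hypothesis to $\eta'$, $y\rest\beta$, $D_\beta$, and $g'$. We obtain a $\le_R$-decreasing sequence
of idempotents $e_\xi\in D_\beta$, for $\xi\in[\eta',\beta)$, with $e_\xi\le_R g'$, which satisfy (2) for $\gamma<\beta$.
Since $e_\xi\in D_\beta$, it fixes $y_\gamma$ for $\gamma\ge\beta$ as well, and $e_\beta\le_R e_\xi$.
Assertion (1) follows by transitivity.
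\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exists}, there is a tuple $y\in X^\kappa$ that is independent over a tame set $T$.
The nonempty closed semigroup $\set{p\in T}{p\cdot y=y}$ contains an idempotent $g$.
Apply Proposition~\ref{prop:induction} with $\eta=0$ and $\delta=\kappa$.
For $\alpha<\beta<\kappa$, the point
$$(e_\beta+e_\alpha)\cdot y_\alpha=e_\beta\cdot y_\alpha$$
is periodic, whereas $e_\alpha\cdot y_\alpha=y_\alpha$ is not. Thus, $e_\beta+e_\alpha\ne e_\alpha$,
and $e_\beta<_R e_\alpha$. Apply Lemma~\ref{lem:RtoH}.
\end{proof}

Combining this with Theorem~\ref{thm:Zel} and the bound noted after Theorem~\ref{thm:main}, we obtain a classification.

\begin{cor}
Assume the Continuum Hypothesis. A linear order is isomorphic to a chain of idempotents in $\bN$ if and only if
its reverse is a well-order of cardinality at most $\aleph_1$.\qed
\end{cor}

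\subsection{Increasing chains}
Theorem~\ref{thm:Zel} has no analogue for the order $\le_R$: Hindman and Strauss~\cite{HS18} constructed
$<_R$-increasing sequences of idempotents of length $\omega_1$. Independent tuples yield all possible lengths.

\begin{thm}\label{thm:increasing}
Let $\kappa$ be an ordinal. There is a $<_R$-increasing sequence of length $\kappa$ of idempotents in $\bN$
if and only if $\kappa<\fc^+$.
\end{thm}
\begin{proof}
$(\Rightarrow)$ For such a sequence $(e_\alpha)$, the closed sets $\set{p\in\bN}{p+e_\alpha=e_\alpha}$
are strictly decreasing.

$(\Leftarrow)$ Let $y\in X^\kappa$ be independent over $T$. We choose idempotents $e_\beta$ by recursion, so that
for each $\beta<\kappa$ the set
$$T_\beta:=\set{p\in T}{p+e_\alpha=e_\alpha\text{ and }p\cdot y_\alpha=y_\alpha\text{ for all }\alpha<\beta}$$
is tame and $y\rest[\beta,\kappa)$ is independent over it.
At limit stages, these properties follow from compactness and Lemma~\ref{lem:tame}(2).
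Given $T_\beta$, the elements of $T_\beta$ that send $y_\beta$ to the constant zero sequence form a left ideal.
Let $e_\beta$ be a minimal idempotent of $T_\beta$ in this left ideal.
By Lemma~\ref{lem:zero}, the tuple $y\rest[\beta,\kappa)$ is independent over $T_\beta[e_\beta]$.
The set $T_{\beta+1}$ consists of the elements of $T_\beta[e_\beta]$ that fix $y_\beta$, and thus has the required properties.

For $\alpha<\beta$, we have $e_\beta+e_\alpha=e_\alpha$. The point $(e_\alpha+e_\beta)\cdot y_\alpha=e_\alpha\cdot y_\alpha$
is periodic, whereas $e_\beta\cdot y_\alpha=y_\alpha$ is not. Thus, $e_\alpha<_R e_\beta$.
\end{proof}

\section{Comments}

\subsection{Other semigroups}
All idempotents of $\bN$ lie in the semigroup $\mathbb{H}:=\bigcap_n[2^n\N]$.
For every infinite discrete cancellative semigroup $S$, the semigroup $\beta S$ contains an isomorphic copy of
$\mathbb{H}$ \cite[Theorem~6.32]{HS}. Thus, the sequences constructed in Theorems \ref{thm:main}
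and~\ref{thm:increasing} exist in all of these semigroups $\beta S$.

\subsection{Beyond the Continuum Hypothesis}
The proof of Lemma~\ref{lem:approx} uses that the proper initial segments of $\omega_1$ are countable.
Our argument therefore does not reach $\omega_2$, even when the continuum is large.

\begin{prob}
Assume that $\fc\ge\aleph_2$. Does $\bN$ contain a strictly $\le$-decreasing sequence of idempotents of length $\omega_2$?
Does it contain one of every length smaller than $\fc^+$?
\end{prob}

\end{document}
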